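\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}

\title{Optimal anticoncentration of random spanning trees in graphs with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bitonti, Michel and Scott showed that a uniformly random spanning tree of a connected $n$-vertex graph with large minimum degree $d$ lies in any given isomorphism class with probability at most $n^{-\Omega(d)}$. They conjectured that the right exponent is $(d-1)/2$.

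We prove this conjecture in an exact form. For every $d\ge3$ and all sufficiently large $n$, the probability is at most $(c_d+o(1))n^{-(d-1)/2}$ for an explicit optimal constant $c_d$, and $K_{d,n-d}$ is the unique extremal graph. The main step is to show that, in a graph of minimum degree at least three, every isomorphism class is superpolynomially unlikely unless the deletion of a bounded number of vertices leaves linearly many components.
\end{abstract}

\section{Introduction}

Cayley's formula \cite{Cayley} counts the spanning trees of the complete graph, and Otter \cite{Otter} determined asymptotically how many isomorphism classes they form. For general graphs of large degree, the number of spanning trees was estimated by Alon \cite{Alon} and Kostochka \cite{Kostochka}. How these trees are distributed among isomorphism classes has been studied only recently. For a connected graph $G$ with a uniformly random spanning tree $\cT$, write
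\[
 \rho(G):=\max_T\pr(\cT\cong T),
\]
where the maximum is over all trees $T$.

Lee \cite{Lee} proved that $\rho(G)\le e^{-\Omega(n)}$ for almost regular $n$-vertex graphs of large degree. For $d$-regular graphs, Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang \cite{BBKW} obtained the optimal bound $e^{-(1-o_d(1))n}$. A minimum degree condition alone cannot force exponential decay, because the spanning trees of $K_{d,n-d}$ form only polynomially many classes. Answering a conjecture of Lee, Bitonti, Michel and Scott showed that it does force polynomial decay.

\begin{theorem}[Bitonti, Michel and Scott \cite{BMS}]\label{thm:bms}
If $d$ is large and $n$ is large in terms of $d$, then $\rho(G)\le n^{-\Omega(d)}$ for every connected $n$-vertex graph $G$ of minimum degree at least $d$.
\end{theorem}

They also observed that $\rho(K_{d,n-d})=\Omega(n^{-(d-1)/2})$, and predicted that this exponent is the truth.

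\begin{conjecture}[{\cite[Conjecture 4.1]{BMS}}]\label{conj:bms}
Under the hypotheses of Theorem~\ref{thm:bms}, we have $\rho(G)\le n^{-(1/2-o_n(1))(d-1)}$.
\end{conjecture}

A second conjecture from \cite{BMS}, on the \emph{number} of isomorphism classes, was settled by Yan and Zhang \cite{YZ}. They proved that for $d\ge3$ and large $n$, this number is uniquely minimised by $K_{d,n-d}$. A graph may have many classes while one of them carries most of the probability, so their theorem gives no upper bound on $\rho(G)$. To our knowledge, Theorem~\ref{thm:bms} has remained the best such bound.

Our main result proves Conjecture~\ref{conj:bms}. It also removes the error term from the exponent, covers every $d\ge3$, and identifies the extremal graph.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $n$ be sufficiently large relative to $d$. Every connected graph $G$ with $n$ vertices and minimum degree at least $d$ satisfies $\rho(G)\le\rho(K_{d,n-d})$, with equality only if $G\cong K_{d,n-d}$. Moreover,
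\[
 \rho(K_{d,n-d})=(c_d+o(1))\,n^{-(d-1)/2},\qquad\text{where}\quad c_d:=\frac{d!\,d^{2-d/2}}{(2\pi)^{(d-1)/2}}.
\]
\end{theorem}

Cycles show that the condition $d\ge3$ is needed. Some lower bound on $n$ is needed as well.\footnote{The largest class in $K_{3,5}$ contains $360$ of its $2025$ spanning trees, while $72$ of the $384$ spanning trees of the $3$-cube are paths, and $360/2025<72/384$.} We deduce Theorem~\ref{thm:main} from the following stability result, whose counting analogue appears in \cite{YZ}.

\begin{theorem}\label{thm:stability}
For all $d\ge3$ and $\eps>0$ there is $M$ with the following property. If $G$ is a connected graph with $n$ vertices and minimum degree at least $d$, and $\rho(G)\ge\eps n^{-(d-1)/2}$, then there is a set $H$ of $d$ vertices such that all but at most $M$ vertices of $G$ have neighbourhood exactly $H$.
\end{theorem}

Most of the work goes into showing that any polynomial lower bound on $\rho(G)$ forces structure.

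\begin{theorem}\label{thm:structure}
For every positive integer $\kappa$ there is $M$ with the following property. If $G$ is a connected graph with $n$ vertices and minimum degree at least $3$, and $\rho(G)\ge n^{-\kappa}$, then there is a set $H$ of at most $M$ vertices such that $G-H$ has at least $n/M$ components.
\end{theorem}

For example, $\rho(G)=n^{-\omega(1)}$ whenever $G$ has minimum degree at least $3$ and maximum degree $o(n)$.

Our starting point is the idea from \cite{BMS} of reconfiguring $\cT$ in a way that preserves its distribution. There, leaves are moved and the degree sequence is tracked. This cannot give the right exponent, since the degree sequence of a spanning tree of a $d$-regular graph has at most $d-2$ degrees of freedom. We move whole pendant subtrees instead, and track the number of descendants of each vertex at each bounded distance. If some tree $T$ has polynomial probability, then these statistics can fluctuate in only boundedly many independent directions. We show that this forces $T$ to have a vertex of linear degree with many small branches. If the branches could be merged with one another indefinitely, their sizes would fluctuate in too many directions. So linearly many of them are cut off from the rest of $G$ by a bounded set. Once we have these components, we can resample them directly.

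Section~\ref{sec:leaves} shows that minimum degree three already gives linearly many leaves. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}, and Theorems~\ref{thm:stability} and~\ref{thm:main} in Section~\ref{sec:optimal}. Section~\ref{sec:open} contains open problems. All graphs are simple. We use the Chernoff bound in the form that a sum of independent indicators with mean $\mu$ lies in $[2\mu/3,4\mu/3]$ with probability at least $1-2e^{-\mu/27}$.

\section{Many leaves from minimum degree three}\label{sec:leaves}

To reconfigure a tree, we need it to have many small pendant subtrees. For large minimum degree these are provided by \cite[Lemma 2.1]{BMS}, whose proof uses Kostochka's estimate. A switching argument covers all degrees.

\begin{lemma}\label{lem:leaves}
If $G$ is a connected graph with $n$ vertices and minimum degree at least $3$, then
\[
 \pr(\cT\text{ has at most }n/600\text{ leaves})\le4\cdot2^{-n/600}.
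\]
\end{lemma}

\begin{proof}
Call a vertex $p$ \emph{light} if $\sum_{v\in N_G(p)}1/d_G(v)\le16$. These sums add up to $n$ over all $p$, so at most $n/16$ vertices are not light. Let $N_j$ be the number of spanning trees with exactly $j$ light leaves.

Let $T$ be such a tree, so that $T$ has $\ell\le j+n/16$ leaves. At most $2\ell$ vertices have degree other than two in $T$, and their degrees sum to at most $4\ell$. Call $v$ \emph{usable} if it has degree two in $T$, and both of its neighbours in $T$ are light and have degree two in $T$. The number of usable vertices is at least $n-6\ell-n/8\ge n/2-6j$.

Take a usable vertex $v$ and a vertex $u\in N_G(v)\setminus N_T(v)$ that is not a light leaf. Let $p$ be the neighbour of $v$ on the path from $v$ to $u$ in $T$. Then $T-vp+vu$ is a spanning tree with $j+1$ light leaves, the new one being $p$. Give this operation weight $1/d_G(v)$. Since $(d_G(v)-2)/d_G(v)\ge1/3$, the operations starting from $T$ have total weight at least
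\[
 \tfrac13(n/2-6j)-16j=n/6-18j.
\]
Conversely, an operation is determined by the resulting tree, the light leaf $p$ and the vertex $v\in N_G(p)$, because $u$ follows $v$ on the path from $v$ to $p$ in that tree. So the operations producing a given tree have total weight at most $16(j+1)$. Hence
\[
 (n/6-18j)N_j\le16(j+1)N_{j+1}.
\]
This gives $N_{j+1}\ge2N_j$ whenever $j+1\le J:=\lfloor n/300\rfloor$. Therefore $\sum_{j\le n/600}N_j\le2^{1+n/600-J}N_J\le4\cdot2^{-n/600}N_J$.
\end{proof}

\section{Graphs with a polynomially likely spanning tree}\label{sec:structure}

This section proves Theorem~\ref{thm:structure}. We first describe the reconfiguration, and then show that it is very constrained if one isomorphism class is polynomially likely. From this we obtain a vertex of linear degree, and finally we study the branches at such vertices.

\subsection{Reconfiguring pendant subtrees}

Root all spanning trees of $G$ at a fixed vertex $o$. In a rooted tree $T$, let $T_y$ be the subtree formed by $y$ and its descendants, and let $y^{(i)}$ be the $i$th ancestor of $y$, with $y^{(0)}=y$. The depth of a vertex is its distance from the root.

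Given a spanning tree $T$, let $R$ contain each vertex other than $o$ independently with probability $1/2$. The \emph{stem} $S$ is the smallest subtree of $T$ containing $V(G)\setminus R$, and the components of $T-V(S)$ are the \emph{twigs}. In particular, $T_y$ is a twig if $V(T_y)\subseteq R$ and the parent of $y$ lies in the stem.

Each twig $B$ is joined to the stem by one edge $e$ of $T$. If $G$ has other edges between $B$ and the stem, choose one of them, $e'$, uniformly at random and independently for different twigs. If $e$ and $e'$ have different endpoints in the stem, we call $(B,\{e,e'\})$ a \emph{switch}, and these two endpoints are its \emph{ends}. By selecting one of the two edges of each switch, and keeping all other edges of $T$, we obtain a family of spanning trees. We call this family, together with $R$ and the set of switches, the \emph{cube} produced from $T$.

\begin{lemma}\label{lem:reversible}
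Conditional on the cube produced from $\cT$, the tree $\cT$ is uniformly distributed among the trees of that cube.
\end{lemma}

\begin{proof}
For the given $R$, all trees of a cube have the same stem and the same twigs. The probability of obtaining a switch $(B,\{e,e'\})$ is the same whether we start from $e$ or from $e'$, and all other twigs are attached identically in these trees. So they all produce the cube with the same probability.
\end{proof}

Suppose now that Theorem~\ref{thm:structure} fails for $\kappa$. Taking a counterexample for each $M$, we obtain a sequence of connected graphs $G$ with $n\to\infty$, minimum degree at least $3$ and $\rho(G)\ge n^{-\kappa}$, such that
\begin{equation}\label{eq:assumption}
 \max_{|H|\le M}\ (\text{number of components of }G-H)=o(n)\qquad\text{for every fixed }M.
\end{equation}
For the rest of this section we work along this sequence, assume that $n$ is large, and require isomorphisms to preserve roots.

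There is a rooted tree $T$ with $\pr(\cT\cong T)\ge n^{-\kappa-1}$. By Lemma~\ref{lem:leaves}, it has more than $n/600$ leaves. Put $L:=\kappa+2$, and call a cube \emph{rich} if at least an $n^{-L}$ fraction of its trees are isomorphic to $T$. By Lemma~\ref{lem:reversible}, the probability that $\cT\cong T$ and its cube is not rich is at most $n^{-L}$. So some copy of $T$ in $G$ produces a rich cube with probability at least $1-1/n$. From now on $T$ denotes this copy, and all cubes are produced from it. Estimates about rich cubes will be uniform over all of them.

\subsection{Anticoncentration within a cube}

Fix an integer $r\ge1$. The \emph{load} of a vertex $a$ in a rooted tree on $n$ vertices is
\[
 Y_a:=\sum_{i=1}^r n^i\cdot(\text{number of descendants of $a$ at distance $i$ from $a$}).
\]
It determines each of these $r$ numbers. A uniformly random tree of a cube is described by independent uniform variables $\xi_\sigma\in\{0,1\}$, one for each switch $\sigma$. For a stem vertex $a$ we can write $Y_a=y_a+\sum_\sigma\alpha_{\sigma,a}\xi_\sigma$ with integer coefficients. We say that $\sigma$ \emph{touches} $a$ if $\alpha_{\sigma,a}\ne0$.

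A switch with ends $x$ and $z$ can only touch the vertices $x^{(i)}$ and $z^{(i)}$ with $0\le i<r$. It does touch such a vertex $x^{(i)}$ unless $x^{(i)}=z^{(i)}$. Indeed, when attached at $x$ the twig begins at distance $i+1$ below $x^{(i)}$, and when attached at $z$ it begins at a different distance or is not below $x^{(i)}$ at all. In particular, a switch touches both of its ends.

Set $M_0:=6L$, $J:=40(L+M_0+1)$ and $s:=4J$. These constants do not depend on $r$. A stem vertex is \emph{loud} if at least $n^{0.9}$ switches touch it, and \emph{quiet} if fewer than $s$ do.

\begin{lemma}\label{lem:loads}
For every fixed $r$, every rich cube has the following properties.
\begin{enumerate}[(i)]
 \item There are at most $M_0r$ loud vertices.
 \item All but $o(n)$ switches touch only loud and quiet vertices.
\end{enumerate}
\end{lemma}

The two parts play the roles of the two cases in the proof of \cite[Lemma 3.5]{BMS}. We will use the following version of the inequality of Hal\'asz \cite{Halasz}; see also Ferber, Jain and Zhao \cite{FJZ} for inequalities of this form. We include the standard Fourier proof.

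\begin{lemma}\label{lem:halasz}
Let $Z_1,\dots,Z_\ell$ be independent random vectors in $\mathbb Z^N$. Suppose that each of them has $m+1$ affinely independent values that it takes with probability at least $c$ each. Then $Z_1+\dots+Z_\ell$ takes every value with probability $O_{c,m}(\ell^{-m/2})$.
\end{lemma}

\begin{proof}
Let $z_{i0},\dots,z_{im}$ be these values of $Z_i$, put $a_{ij}:=z_{ij}-z_{i0}$, and let $\varphi_i(\theta):=\ev\exp(2\pi\mathrm i\langle\theta,Z_i\rangle)$. If $Z_i'$ is an independent copy of $Z_i$, then
\[
 1-|\varphi_i(\theta)|^2=2\,\ev\sin^2\pi\langle\theta,Z_i-Z_i'\rangle\ge4c^2\sum_{j=1}^m\sin^2\pi\langle\theta,a_{ij}\rangle.
\]
The integer vectors $a_{i1},\dots,a_{im}$ are linearly independent. So for a uniform $\theta\in[0,1]^N$, the numbers $\langle\theta,a_{ij}\rangle$ with $j\in[m]$ are independent and uniform modulo $1$. By Fourier inversion and H\"older's inequality, every value of the sum has probability at most
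\[
 \prod_{i=1}^\ell\Big(\int|\varphi_i|^\ell\,d\theta\Big)^{1/\ell}\le\Big(\int_0^1e^{-2c^2\ell\sin^2\pi t}\,dt\Big)^m=O_{c,m}(\ell^{-m/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loads}]
Fix a residue class modulo $r$, and let $U$ be the set of stem vertices whose depth lies in it. Each switch touches at most two vertices of $U$. It suffices to show that $U$ has fewer than $M_0$ loud vertices, and that fewer than $n^{0.95}$ switches touch a vertex of $U$ that is neither loud nor quiet. Probabilities in this proof refer to a uniformly random tree of the cube.

\textbf{Part (i).} Put $t:=3L$, and suppose that we have $2t=M_0$ loud vertices in $U$. Pick one of them, $a_1$, and classify the switches touching $a_1$ by which other of these vertices they touch, if any. Let $I_1$ be the largest class. Discard $a_1$ and the other vertex of this class, and repeat. We obtain vertices $a_1,\dots,a_t$ and disjoint sets $I_1,\dots,I_t$ of $\Omega(n^{0.9})$ switches each, such that the switches in $I_j$ touch $a_j$ but none of $a_{j+1},\dots,a_t$.

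Reveal all other switches, and then $I_t,I_{t-1},\dots,I_1$ in this order. The load $Y_{a_j}$ is determined once $I_j$ is revealed. Applying Lemma~\ref{lem:halasz} with $m=1$ at each step shows that $(Y_{a_1},\dots,Y_{a_t})$ takes every value with probability $O(n^{-0.45t})$.

A switch touching $a_j$ places a vertex within distance $r$ below $a_j$ in at least one of its two positions. So with probability $1-e^{-\Omega(n^{0.9})}$, every $a_j$ has at least $n^{0.9}/3$ descendants within distance $r$. At most $3rn^{0.1}$ vertices of $T$ have this property. A union bound over the images of $a_1,\dots,a_t$ shows that the tree is isomorphic to $T$ with probability $O(n^{-0.35t})=o(n^{-L})$. This contradicts richness.

\textbf{Part (ii).} Let $U_0$ be the set of vertices of $U$ that are not loud, and suppose that at least $n^{0.95}$ switches touch a non-quiet vertex of $U_0$. A \emph{group} is a set of $s$ switches that touch a common vertex of $U_0$. Take a maximal family of groups such that no vertex of $U_0$ is touched by two of them, and let $\ell$ be its size. Call a switch \emph{blocked} if it touches a vertex of $U_0$ that is touched by one of these groups. There are $b\le2s\ell n^{0.9}$ blocked switches. By maximality, each vertex of $U_0$ is touched by fewer than $s$ unblocked switches. So $U_0$ has at most $2b$ non-quiet vertices, and at most $b+2bs$ switches touch them. It follows that $\ell=\Omega(n^{0.05})$.

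Let $P_j$ be the sum of $Y_a^j$ over all vertices $a$ of the random tree whose depth lies in our residue class, other than the loud vertices. If the tree is isomorphic to $T$, then $P:=(P_2,P_4,\dots,P_{2J})$ is determined by the images of the loud vertices of $U$. So it takes one of at most $n^{M_0}$ values.

Condition on all switches outside the groups. The depth and load of a twig vertex depend on at most one switch, so the twig vertices contribute an affine function of the $\xi_\sigma$ to $P$. Thus $P$ is a constant plus a sum of $\ell$ independent vectors, one for each group. Fix a group, and write its contribution to $P_j$ as a multilinear polynomial in its variables $\xi_\sigma$. This polynomial has degree at most $j$, and for $|I|=j$ the coefficient of $\prod_{\sigma\in I}\xi_\sigma$ is
\begin{equation}\label{eq:coefficient}
 j!\sum_{a\in U_0}\prod_{\sigma\in I}\alpha_{\sigma,a}.
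\end{equation}
We claim that for each $j\in\{2,4,\dots,2J\}$, some such coefficient is non-zero. Let $a\in U_0$ be touched by the whole group. If no other vertex of $U_0$ is touched by the whole group, then some two of its switches have only $a$ in common in $U_0$. For any $I$ containing both, \eqref{eq:coefficient} has exactly one non-zero term. Otherwise, the whole group touches exactly two vertices $a,a'\in U_0$. Choose $I$ among $s/2=2J$ switches for which $\alpha_{\sigma,a}\alpha_{\sigma,a'}$ has the same sign. As $j$ is even, the two non-zero terms of \eqref{eq:coefficient} then have the same sign.

The $J$ coordinates of the contribution of a group therefore have distinct positive degrees, so no non-trivial linear combination of them is constant. Hence this contribution takes $J+1$ affinely independent values, each with probability at least $2^{-s}$. By Lemma~\ref{lem:halasz}, the tree is isomorphic to $T$ with probability $O(n^{M_0}\ell^{-J/2})=O(n^{-L-1})$, again a contradiction.
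\end{proof}

By following the ancestors of the two ends, we can now describe almost every switch.

\begin{lemma}\label{lem:scan}
For every $\delta>0$ there are $r$ and $M$ such that every rich cube has a set $H$ of at most $M$ stem vertices for which all but $\delta n$ switches satisfy one of the following.
\begin{enumerate}[(a)]
 \item Each end lies in $H$, or lies in $S_a$ for a quiet vertex $a$ that is touched by the switch and whose parent is in $H$.
 \item Both ends $x$ and $z$ are quiet, and for some $i\ge0$ the vertices $x^{(i)}$ and $z^{(i)}$ are distinct siblings, both quiet and touched by the switch.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r\ge2s/\delta$. Let $H$ consist of the root, the loud vertices, and their ancestors within distance $r$. This set is bounded by Lemma~\ref{lem:loads}(i). Some residue class of depths modulo $r$ contains at most $n/r$ stem vertices. Discard the at most $sn/r$ switches that touch a quiet vertex in this class, and the $o(n)$ exceptional switches from Lemma~\ref{lem:loads}(ii).

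Consider a remaining switch with ends $x$ and $z$. Let $i$ be least such that $x^{(i)}$ is loud, is the root, or equals $z^{(i)}$. The vertices $x^{(j)}$ with $j<\min(i,r)$ are touched and not loud, so they are quiet. They cannot meet every residue class, and so $i<r$. If $x^{(i)}\in H$, then $x$ is as described in (a).

Otherwise $x^{(i)}=z^{(i)}$, and so $i\ge1$. None of $z^{(0)},\dots,z^{(i-1)}$ is loud, since $z^{(i)}\notin H$. These vertices are touched, so they are quiet too, and (b) holds with index $i-1$. Applying the same argument to $z$ completes the proof.
\end{proof}

\subsection{A vertex of linear degree}

If $T$ has no vertex of linear degree, then almost all switches are of type (b). We show that this is impossible. We will use that a random variable with values in $[0,n]$ and mean $\Omega(n)$ is $\Omega(n)$ with probability $\Omega(1)$.

\begin{lemma}\label{lem:hub}
The maximum degree of $T$ is not $o(n)$.
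\end{lemma}

\begin{proof}
Suppose that it is $o(n)$. In a rich cube, every vertex is then an end of only $o(n)$ switches. Otherwise, by the Chernoff bound, all but an exponentially small fraction of the trees of the cube would have a vertex of linear degree. Since the stem is a subtree of $T$, it follows that only $o(n)$ switches satisfy Lemma~\ref{lem:scan}(a). Call a switch \emph{unusual} if its ends have different depths, or if one of its ends is an end of at least $s$ switches. Switches of type (b) are not unusual, $\delta$ is arbitrary, and the cube is rich with probability at least $1-1/n$. Hence
\begin{equation}\label{eq:unusual}
 \ev(\text{number of unusual switches})=o(n).
\end{equation}

We first find many small subtrees that could be moved to a different depth. A leaf $v\ne o$ of $T$ is the twig of a switch if $v\in R$ while its parent and one other neighbour are not in $R$. This has probability at least $1/8$. So for some constant $\gamma>0$, there is a rich cube with $\gamma n$ switches whose twig is a leaf of $T$. By Lemma~\ref{lem:scan} with $\delta=\gamma/4$, at least $\gamma n/2$ of them are of type (b). Each of these gives quiet siblings $a,a'$ that it touches, and an edge of $G$ between $T_a$ and $T_{a'}$.

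Put $k:=\lceil8s/\gamma\rceil$. The vertices $a$ with $|T_a|>k$ form a subtree with at most $n/k$ childless vertices, so at most $2n/k$ of them have a sibling in this subtree. Thus at most $2sn/k\le\gamma n/4$ of our switches have $|T_a|,|T_{a'}|>k$. From the others we obtain a set $A$ of at least $\gamma n/(4s)$ vertices $y$ such that $|T_y|\le k$ and $G$ has an edge from $T_y$ to a vertex outside $T_y$ that is deeper than the parent of $y$.

Now produce a new random cube from $T$. If $y\in A$ and $T_y$ has at most $D$ outside neighbours in $G$, then $T_y$ is the twig of an unusual switch with probability at least $2^{-k-2}/(kD)$. By \eqref{eq:unusual}, for each fixed $D$ there are only $o(n)$ such vertices $y$. So we can let $D\to\infty$ slowly enough that, for at least half of the $y\in A$, the subtree $T_y$ has more than $D$ outside neighbours. With probability at least $2^{-k-2}$, such a subtree is a twig and has at least $D/2$ neighbours in the stem besides the parent of $y$. Hence, with probability $\Omega(1)$, the set $R$ yields $\Omega(n)$ such twigs. Fix such a set $R$.

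For one of these twigs $B$ and a vertex $z$, let $p_{B,z}$ be the probability that $B$ becomes a switch whose new edge $e'$ ends in $z$. Then $p_{B,z}\le2k/D=o(1)$ and $\sum_zp_{B,z}\ge1-2k/D$. So the numbers $\mu_z:=\sum_Bp_{B,z}$ sum to at least $2\eta n$ for a constant $\eta>0$, and those with $\mu_z\ge\eta$ sum to at least $\eta n$. Given $B$ and a vertex $z$ with $\mu_z\ge\eta$, split the other twigs into $s$ sets, each of which contributes at least $\eta/(2s)$ to $\mu_z$. With probability at least $(1-e^{-\eta/(2s)})^s$, each set contains a twig that chooses $z$, and this is independent of the choice made by $B$. The expected number of unusual switches is therefore $\Omega(n)$, contradicting \eqref{eq:unusual}.
\end{proof}

\subsection{Merging branches}

Pass to a subsequence along which, for every $k\ge1$, the limit
\[
 \beta_k:=\lim\ \frac1n\max_{h}\big|\{y:\ y\text{ is a child of $h$ in $T$ and }|T_y|=k\}\big|
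\]
exists. Lemma~\ref{lem:hub} applies to this subsequence as well. Call $k$ \emph{popular} if $\beta_k>0$. Suppose that, for infinitely many members of the sequence, some vertex of $T$ has $\Omega(n)$ children $y$ with $|T_y|>k$. These subtrees are disjoint, so half of them have bounded size, and some $k'>k$ is popular. In particular, taking $k=0$, Lemma~\ref{lem:hub} shows that a popular size exists.

We say that a cube is \emph{$(k,\eps)$-merging} if it has stem vertices $h$ and $h'$, possibly equal, each with at least $\eps n$ children in the stem, and at least $\eps n$ switches with the following properties. Each has a twig with $k$ vertices and has $h$ as one end, and their other ends lie in the subtrees $S_a$ of distinct children $a$ of $h'$. We call $S_a$ the \emph{target} of the switch. The next lemma is the only place where we use \eqref{eq:assumption}.

\begin{lemma}\label{lem:merging}
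For every popular $k$ there is $\eps>0$ such that the cube produced from $T$ is rich and $(k,\eps)$-merging with probability at least $2^{-M_0-4}$.
\end{lemma}

\begin{proof}
Let $h$ have $m\ge\beta_kn/2$ children whose subtrees have $k$ vertices, and let $\cB$ be the set of these subtrees. With probability $1-o(1)$, at least $m/3$ of the children lie outside $R$, and at most $2^{1-k}m$ members of $\cB$ lie inside $R$. In this case $h$ has at least $m/3$ children in the stem.

For each $B\in\cB$, fix a set $N_B$ of $M_0+1$ outside neighbours of $B$ in $G$, or all of them if there are fewer. Call $B$ \emph{open} if $V(B)\subseteq R$ and $N_B\cap R=\emptyset$. This has probability at least $2^{-k}q$, where $q:=2^{-M_0-1}$. The number of open subtrees thus has mean at least $2^{-k}qm$, and is at most $2^{1-k}m$ with probability $1-o(1)$. So with probability at least $q/4-o(1)$, it is at least $2^{-k-1}qm$ and $h$ has $m/3$ children in the stem. Fix such a set $R$. All open subtrees are then twigs.

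Let $H_1$ be any set of at most $M_0$ vertices that contains $h$. If $B$ is disjoint from $H_1$ and $N_B\subseteq H_1$, then $V(B)$ spans a component of $G-H_1$. So by \eqref{eq:assumption}, all but $o(n)$ open twigs have a neighbour in the stem outside $H_1$. Each of these independently chooses an edge $e'$ ending outside $H_1$ with probability at least $1/(kM_0+1)$. By the Chernoff bound and a union bound over $H_1$, there is a constant $\gamma>0$ such that the following holds with probability $1-o(1)$: for every such set $H_1$, at least $\gamma n$ switches have their twig in $\cB$ and their second end outside $H_1$.

Altogether, with probability at least $q/8=2^{-M_0-4}$, all of the above holds and the cube is rich. Let $H_1$ now be the set of vertices that are ends of at least $n^{0.9}$ switches. It contains $h$, and $|H_1|\le M_0$ by Lemma~\ref{lem:loads}(i) with $r=1$. Consider the corresponding $\gamma n$ switches, and apply Lemma~\ref{lem:scan} with $\delta=\gamma/2$. None of them is of type (b), because $h$ is not quiet. At most $|H|n^{0.9}$ of them have their second end in $H$. So at least $\gamma n/3$ of them have their second end in $S_a$ for a quiet vertex $a$ that they touch and whose parent lies in $H$. Among these we can select $\gamma n/(3s|H|)$ for which the vertices $a$ are distinct children of a single vertex $h'\in H$.
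\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first show that infinitely many sizes are popular. Let $k$ be popular, and take a rich $(k,\eps)$-merging cube. In all but an exponentially small fraction of its trees, at least $\eps n/3$ of the merging switches attach their twig to their target. Then $h'$ has $\eps n/3$ children whose subtrees have more than $k$ vertices. By richness, one of these trees is isomorphic to $T$, so some larger size is popular.

Put $t:=6L+3$, and apply Lemma~\ref{lem:merging} to $2^{M_0+4}t$ popular sizes. By averaging, there are $\eps>0$ and a rich cube that is $(k,\eps)$-merging for $t$ distinct sizes $k_1,\dots,k_t$. Let $H^*$ be the set of the at most $2t$ corresponding vertices $h$ and $h'$. For each size, all but at most $2t$ targets avoid $H^*$, and are therefore components of $S-H^*$. So we can greedily choose $\Omega(n)$ \emph{blocks}, each consisting of one merging switch of each size $k_1,\dots,k_t$, such that all their targets are distinct components of $S-H^*$.

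Take a uniformly random tree of the cube, and condition on all switches outside the blocks. Delete $H^*$ from the tree, and let $Z$ be the vector whose $j$th coordinate counts the components with $j$ vertices. Moving a chosen twig of size $k_i$ from $H^*$ to its target changes $Z$ by
\[
 \be_{k_i+y}-\be_{k_i}-\be_y,
\]
where $\be_j$ is the $j$th unit vector and $y\ge1$ is the previous size of the component containing the target. The number $y$ does not depend on the other chosen switches. This vector has at most three non-zero coordinates, one of which is $k_i$. So the $t$ vectors of a block have rank at least $t/3=2L+1$. By Lemma~\ref{lem:halasz}, $Z$ takes every value with probability $O(n^{-L-1/2})$.

Every vertex of $H^*$ has degree at least $\eps n$, so $H^*$ has $O(1)$ possible images in $T$, and each image determines $Z$. Hence only an $O(n^{-L-1/2})$ fraction of the trees of the cube are isomorphic to $T$. This contradicts richness and proves the theorem.
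\end{proof}

\section{Optimal anticoncentration}\label{sec:optimal}

Throughout this section, $d\ge3$ is fixed, $G$ is connected with minimum degree at least $d$, and spanning trees are unrooted. We first resample the components given by Theorem~\ref{thm:structure}. This shows that $G$ resembles $K_{d,n-d}$, after which we compare the two graphs directly.

\subsection{Twin components}

Let $H\subseteq V(G)$. Two components of $G-H$ are \emph{twins} if some isomorphism between them preserves the neighbours in $H$ of every vertex. In Theorem~\ref{thm:structure}, at least $n/(2M)$ components have at most $2M$ vertices. By the pigeonhole principle, and after shrinking $H$, we obtain the following.

\begin{lemma}\label{lem:findtwins}
If $\kappa$ is fixed and $\rho(G)\ge n^{-\kappa}$, then there is a bounded set $H$ such that $G-H$ has $\Omega(n)$ pairwise twin components of bounded size, each with neighbourhood exactly $H$.
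\end{lemma}

An \emph{attachment} of a component $C$ of $G-H$ consists of a spanning forest of $C$ together with one edge of $G$ from each tree of this forest to $H$. Given a forest $F$, a vertex $h\in H$ and a rooted tree $\tau$, let $Z_{h,\tau}(F)$ count the components of $F-H$ that send exactly one edge to $H$, this edge ending in $h$, and that are isomorphic to $\tau$ when rooted at its other endpoint. The vector $Z(F)$ of these counts is the \emph{profile} of $F$. We write $\be_{h,\tau}$ for the unit vectors and $\bullet$ for the one-vertex tree.

If $C$ is a single vertex $v$, its profiles are the $d_G(v)$ vectors $\be_{h,\bullet}$ with $h\in N_G(v)$. Larger components always have more than $d$ independent profiles. This is due to Yan and Zhang, and we give a short proof for completeness.

\begin{lemma}[{Yan and Zhang \cite[Lemma 3.1]{YZ}}]\label{lem:dimension}
If $H\ne\emptyset$ and $|C|\ge2$, then the attachments of $C$ have $d+1$ affinely independent profiles.
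\end{lemma}

\begin{proof}
Choose an edge $hy$ with $h\in H$ and $y\in C$. Let $D$ be a depth-first search tree of $C$ rooted at $y$, so that every edge of $C$ joins a vertex to one of its ancestors. Let $v\ne y$ be a leaf of $D$. For $u\in N_G(v)$, let $F_u$ be the attachment obtained from $D-v$ by adding $hy$ and $vu$. If $u\in C$, its profile is $\be_{h,\tau_u}$ with $|\tau_u|=|C|$, and the trees $\tau_u$ have different sums of depths. If $u\in H$, its profile is $\be_{h,D-v}+\be_{u,\bullet}$. This gives at least $d$ linearly independent profiles. If $C$ has a neighbour $h'\ne h$, attaching a spanning tree of $C$ to $h'$ gives one more.

Otherwise $|C|\ge3$. Regard $h$ as the parent of $y$, let $u$ be the highest neighbour of $v$, and let $v'\ne y$ be a leaf of $D-v$. Since $u$ is a proper ancestor of the parent of $v$, we have $u\ne v'$, and so $v'$ is a leaf of $F_u$. It has at least two neighbours other than $v$, all of which are its ancestors. Moving it to a higher one gives an attachment $F'$ whose sum of distances to $h$ is smaller than those of all previous attachments, which are themselves distinct.

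Each of these attachments consists of a tree containing $y$ and some single vertices, so this tree determines the sum of distances. The trees containing $y$ are therefore pairwise non-isomorphic, and only that of $F'$ can be a single vertex. Hence the profiles are linearly independent.
\end{proof}

We note one consequence. Some attachment has profile $\be_{h,\tau}$ with $|\tau|=|C|$, and every different profile vanishes in this coordinate. So
\begin{equation}\label{eq:nonconstant}
 \text{if $|C|\ge2$, then some $Z_{h,\tau}$ with $|\tau|\ge2$ is not constant on the attachments of $C$.}
\end{equation}

\begin{lemma}\label{lem:twins}
Suppose that $H$ is bounded and $G-H$ has $m\to\infty$ pairwise twin components of bounded size, one of which is $C$. With probability $1-e^{-\Omega(m)}$, every vertex of $H$ adjacent to $C$ has degree $\Omega(m)$ in $\cT$. Moreover, if the profiles of $C$ restricted to some set of coordinates include $j+1$ affinely independent vectors, then the same restriction of $Z(\cT)$ takes every value with probability $O(m^{-j/2})$.
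\end{lemma}

\begin{proof}
Call one of the twins \emph{bridging} if it contains the interior of a path of $\cT$ of length at least two between two vertices of $H$. As $\cT$ is acyclic, fewer than $|H|$ twins are bridging. The edges of $\cT$ meeting any other twin form an attachment, and replacing it by any attachment gives a spanning tree with the same bridging twins.

Condition on the set of bridging twins and on all edges that meet none of the other twins. The attachments of the other twins are then independent and uniform, and $Z(\cT)$ is a constant plus the sum of their profiles. Every edge between $C$ and $H$ lies in some attachment. The claims now follow from the Chernoff bound and Lemma~\ref{lem:halasz}.
\end{proof}

\subsection{Stability}

Suppose that $|H|=d$ and that $X:=\{v:N_G(v)=H\}$ has size $\Omega(n)$. Put $W:=V(G)\setminus(H\cup X)$ and $w:=|W|$. There are no edges between $W$ and $X$. We record two estimates for this situation.

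The \emph{trunk} of a spanning tree is obtained by deleting all leaves outside $H$ whose neighbour lies in $H$. At most $d-1$ vertices of $X$ are not leaves, so the trunk has at most $w+2d$ vertices. Two trunks are \emph{equivalent}, written $\equiv$, if some isomorphism between them fixes $H$ pointwise.

Condition on the tree obtained from $\cT$ by deleting its leaves in $X$. This determines the trunk, and the $N\ge|X|-d+1$ deleted vertices choose their neighbours in $H$ independently and uniformly. The resulting multinomial distribution is largest at a balanced vector. By Stirling's formula, every vector within $O(1)$ of balanced has probability $(1+o(1))\lambda$, where
\[
 \lambda:=d^{d/2}(2\pi|X|)^{-(d-1)/2}.
\]
Call a vertex of a tree \emph{big} if its degree is at least $|X|/(2d)$. With probability $1-e^{-\Omega(n)}$, all vertices of $H$ are big in $\cT$. An isomorphism from $\cT$ to a tree $T$ then restricts to an injection $\phi$ from $H$ to the big vertices of $T$. This map determines the degrees in $\cT$ of the vertices of $H$, and it determines a tree $A_\phi$ to which the trunk must be equivalent. Hence
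\begin{equation}\label{eq:trunk}
 \pr(\cT\cong T)\le(1+o(1))\lambda\sum_\phi\pr(\operatorname{trunk}(\cT)\equiv A_\phi)+e^{-\Omega(n)},
\end{equation}
and the sum has $O(1)$ terms.

Next, let $\cF$ be the set of spanning forests of $G[H\cup W]$ in which every component meets $H$, and let $\cF_0\subseteq\cF$ consist of those with $d$ components. We always have $\cT[H\cup W]\in\cF$. A forest in $\cF_0$ extends to a spanning tree by adding edges at $X$ in exactly $d^{|X|-1}|X|^{d-1}$ ways, this being the number of spanning trees of $K_{d,|X|}$ (see \cite{Moon}). An extension of a forest $F\in\cF$ with $j$ components has at most $j-1$ non-leaves in $X$, so there are $O(|X|^{j-1}d^{|X|})$ of them. Thus
\begin{equation}\label{eq:forest}
 \pr(\cT[H\cup W]=F)=O\big(|X|^{j-d}/|\cF_0|\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Suppose that the theorem fails. Then there is a sequence of graphs with $\rho(G)\ge\eps n^{-(d-1)/2}$ in which, whichever $d$-set $H$ is chosen, the number of vertices with a different neighbourhood tends to infinity.

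Take $H$ and the twins from Lemma~\ref{lem:findtwins}. Suppose that the twins have at least two vertices, or that $|H|>d$. Then they have $d+1$ affinely independent profiles. By Lemma~\ref{lem:twins}, outside an event of probability $e^{-\Omega(n)}$ the vertices of $H$ have linear degree, and so have $O(1)$ possible images in any given tree. Each choice of images determines $Z(\cT)$, so $\rho(G)=O(n^{-d/2})$, a contradiction. Hence the twins are single vertices and $|H|=d$.

We are now in the situation above, with $w\to\infty$. By \eqref{eq:trunk}, there is a trunk $A$ with
\begin{equation}\label{eq:likely}
 \pr(\operatorname{trunk}(\cT)\equiv A)=\Omega(1).
\end{equation}
We will use this to find a second family of twins inside $W$. Fix $X'\subseteq X$ with $|X'|=d$, and let $G':=G[H\cup W\cup X']$. This graph is connected, has minimum degree at least $d$, and has $O(|\cF|)$ spanning trees. Every forest in $\cF$ arises from one in $\cF_0$ by adding fewer than $d$ edges, so $|\cF|\le w^{O(1)}|\cF_0|$.

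By \eqref{eq:forest} and \eqref{eq:likely}, there are $\Omega(|\cF_0|)$ forests in $\cF$ that extend to a spanning tree of $G$ with trunk equivalent to $A$. After permuting $X$, the non-leaves of $X$ in such a tree lie in $X'$. Deleting $X\setminus X'$ then gives a spanning tree of $G'$ with the same trunk, and different forests give different trees. Up to isomorphism, these trees are determined by the numbers of leaves at the vertices of $H$, so they form $w^{O(1)}$ classes. It follows that $\rho(G')\ge w^{-O(1)}$.

Lemma~\ref{lem:findtwins} applied to $G'$ gives a bounded set $H'$ and $\Omega(w)$ twin components of $G'-H'$ with neighbourhood $H'$. Discard the at most $2d$ of them that meet $H\cup X'$. The others lie in $W$ and are twin components of $G-(H\cup H')$. Take profiles with respect to $H\cup H'$, and let $C$ be one of these twins. We claim that some coordinate $Z_{h,\tau}$ with $h\notin H$ or $|\tau|\ge2$ is not constant on the attachments of $C$. If $|C|\ge2$, this is \eqref{eq:nonconstant}. If $C$ is a single vertex of $W$, then it has a neighbour $h\notin H$, and we take $\tau=\bullet$.

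By Lemma~\ref{lem:twins}, with probability $1-o(1)$ every vertex of $H'$ has degree $\Omega(w)$ in $\cT$. In this case the vertices of $H'\setminus H$ have the same degrees in the trunk, and $Z_{h,\tau}$ takes the same value on $\cT$ and on its trunk. Since $A$ has $O(w)$ vertices, the vertices of $H'\setminus H$ have $O(1)$ possible images in $A$. So if the trunk is equivalent to $A$, then $Z_{h,\tau}(\cT)$ takes one of $O(1)$ values. Each has probability $O(w^{-1/2})$ by Lemma~\ref{lem:twins}, which contradicts \eqref{eq:likely}.
\end{proof}

\subsection{The extremal graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first any graph as in the previous subsection with $w=O(1)$. Then $\lambda=(1+o(1))d^{d/2}(2\pi n)^{-(d-1)/2}$. Let $E$ be the event that $F:=\cT[H\cup W]$ lies in $\cF_0$ and that all non-leaves of $\cT$ in $X$ have degree two. On $E$, these non-leaves subdivide the edges of a tree $U$ on the vertex set $H$. There are $d^{d-2}$ possible trees $U$, and each pair $(F,U)$ arises from exactly
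\[
 |X|(|X|-1)\cdots(|X|-d+2)\cdot d^{|X|-d+1}
\]
spanning trees. Comparing this with $d^{|X|-1}|X|^{d-1}$ and using \eqref{eq:forest}, we see that $\pr(E)=1-O(1/n)$. Moreover, conditional on $E$, the forest $F$ and the tree $U$ are independent and uniform.

On $E$, the equivalence class of the trunk determines $U$ and all numbers $Z_{h,\tau}(F)$ with $|\tau|\ge2$. So every class of trunks has probability at most $d^{2-d}+o(1)$. Only vertices of $H$ can be big in a spanning tree of $G$, so the sum in \eqref{eq:trunk} has at most $d!$ terms. Therefore
\[
 \rho(G)\le(1+o(1))\,d!\,d^{2-d}\lambda=(c_d+o(1))n^{-(d-1)/2}.
\]

This bound is attained by $K_{d,n-d}$. Subdivide every edge of a tree on $d$ vertices once, and attach $n/d+O(1)$ leaves to each of the original vertices, so that their degrees are distinct and the resulting tree $T$ has $n$ vertices. The $d!$ bijections $\phi$ then correspond to disjoint events, each of which implies $\cT\cong T$ and has probability $(1+o(1))d^{2-d}\lambda$. This proves the formula for $\rho(K_{d,n-d})$.

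Now let $n$ be large, and suppose that $\rho(G)\ge\rho(K_{d,n-d})$. By Theorem~\ref{thm:stability}, $G$ is as above with $w=O(1)$. Suppose that $W\ne\emptyset$. Every vertex of $W$ has a neighbour outside $H$, so $G[W]$ has a component with at least two vertices. By \eqref{eq:nonconstant}, some $Z_{h,\tau}$ with $|\tau|\ge2$ is not constant on $\cF_0$. So every class of trunks has probability at most $(1-1/|\cF_0|)d^{2-d}+o(1)$. As $|\cF_0|$ is bounded, \eqref{eq:trunk} gives $\rho(G)<\rho(K_{d,n-d})$, a contradiction.

Thus $G$ consists of $K_{d,n-d}$ together with some edges inside $H$. Let $T$ attain $\rho(G)$. By \eqref{eq:trunk}, it has $d$ big vertices. If two of them were adjacent, every $A_\phi$ would have an edge inside $H$. This is impossible on $E$, so \eqref{eq:trunk} would give $\rho(G)=o(n^{-(d-1)/2})$. Hence the big vertices of $T$ are pairwise non-adjacent, and every copy of $T$ in $G$ lies in $K_{d,n-d}$. If $G$ had an edge inside $H$, it would have more spanning trees than $K_{d,n-d}$ but the same number of copies of $T$, giving $\rho(G)<\rho(K_{d,n-d})$. So $G\cong K_{d,n-d}$.
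\end{proof}

\section{Open problems}\label{sec:open}

Like Theorem~\ref{thm:bms} and Conjecture~\ref{conj:bms}, our results concern fixed $d$. The proof passes to limits and gives no explicit threshold for $n$. Since $c_d=d^{d/2}e^{-\Theta(d)}$ as $d\to\infty$, Theorem~\ref{thm:main} suggests the following uniform bound, which we have not been able to prove.

\begin{conjecture}
There is an absolute constant $C$ such that every connected graph $G$ with $n$ vertices and minimum degree at least $d\ge3$ satisfies $\rho(G)\le(Cd/n)^{(d-1)/2}$.
\end{conjecture}

The $3$-cube shows that $K_{d,n-d}$ is not extremal for all $n\ge2d$, but we do not know how far the exceptions extend.

\begin{question}
Is there an absolute constant $C$ such that $K_{d,n-d}$ maximises $\rho$ among connected $n$-vertex graphs of minimum degree at least $d\ge3$ whenever $n\ge Cd$?
\end{question}

\end{document}
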